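\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\td}[1]{\widetilde{#1}}
\newcommand{\bra}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}

\title[The $K(2)$-local sphere at the prime $3$]
{The $K(2)$-local sphere at the prime $3$ and three-dimensional Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Behrens' theorem that, at the prime $3$, the unit of
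$Q(2)$ and its dual form a cofiber sequence
$DQ(2) \to L_{K(2)}S \to Q(2)$. The sequence is induced from a sequence of
modules over a spherical completed group ring. There it follows from a
connectivity estimate and Poincar\'e duality for a pro-$3$ group on two
generators. No calculation of the homotopy groups of $TMF$ or of
$L_{K(2)}V(1)$ is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Let $S$ be the $K(2)$-local sphere at the prime $3$. Goerss, Henn, Mahowald,
and Rezk \cite{GHMR} resolved $S$ by homotopy fixed point spectra of Morava
$E$-theory for finite subgroups of the extended stabilizer group $\GG$. Up to
suspensions, the terms of their resolution read the same in both directions.

Behrens \cite{Beh06} explained this symmetry with isogenies of elliptic
curves. For $N$ prime to $p$ he constructed a ring spectrum $Q(N)$ from a tower
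$$ TMF \to TMF \vee TMF_0(N) \to TMF_0(N). $$
For odd $p$ and $N$ a topological generator of $\ZZ_p^\times$, he conjectured
that the $K(2)$-local sphere is an extension of $Q(N)$ by its dual. His main
theorem is the case $p=3$, $N=2$. Write $Q$ for $L_{K(2)}Q(2)$, write $\eta$
for its unit, and put $DY = F(Y,S)$.

\begin{thm*}[Behrens]
The sequence $DQ \xrightarrow{D\eta} S \xrightarrow{\eta} Q$ is a cofiber
sequence.
\end{thm*}

The only earlier proof we know is the one in \cite{Beh06}. It compares
$V(1)_*Q$, obtained from the Adams--Novikov differentials for $TMF$, with the
calculation of $V(1)_*S$ in \cite{GHM}. It also identifies $DTMF$ by means of
Gross--Hopkins and Mahowald--Rezk duality. Gaps in the homotopy of finite fixed
point spectra then give a version of the theorem for $E^{h\GG^1}$, and a
further argument descends to $S$.

The proof given here (Theorem~\ref{thm:main}) uses none of these ingredients.
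It is suggested by a Heegaard splitting of a $3$-manifold, where collapsing
one handlebody leaves the dual of the other. The part of the manifold is played
by the $3$-dimensional group $H = \GG/(1+3\ZZ_3)$, and that of the handlebody
by a virtually free group $\Gamma$ with dense image in $H$. There are three
steps, of which only the last is $K(2)$-local.
\begin{enumerate}
\item We write down the analogous sequence of modules over the ring spectrum
$\bS[[H]]$, where $\bS$ is the $3$-complete sphere. Its composite is null. For
dimension reasons the only obstruction lives on a subgroup of order $3$, and
it vanishes because that subgroup has an infinite centralizer.
\item The sequence is exact. On a suitable torsion-free open subgroup of $H$,
this reduces to the fact that $\Gamma \to H$ becomes an isomorphism on mod $3$
homology in degrees $0$ and $1$. Poincar\'e duality takes care of degrees $2$
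and $3$.
\item Tensoring with the Galois extension of $S$ with group $H$ gives the
theorem.
\end{enumerate}

Several ingredients are due to others. The description of $Q(N)$ as homotopy
fixed points of a discrete group is from \cite{Beh07}, and density is proved in
general by Behrens and Lawson \cite{BL}, following Gorbounov, Mahowald, and
Symonds \cite{GMS}. The closest algebraic precedent is the work of Gorbounov,
Siegel, and Symonds \cite{GSS}, who compute the cohomology of the stabilizer
group from a dense subgroup $\ZZ/3 * \ZZ/3$. Its analogy with the conjecture is
noted in \cite{Beh07}. Poincar\'e duality for a torsion-free subgroup, combined
with Nakayama's lemma, is also the method behind the algebraic resolution of
\cite{GHMR}. Our module $J$ is a version of Klein's dualizing spectrum
\cite{Klein}. Proposition~\ref{prop:DA} is the analogue for $H$ of the
description of $DE$ by Strickland \cite{Strickland} and by Beaudry, Goerss,
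Hopkins, and Stojanoska \cite{BGHS}, who also use Tate vanishing to pass to
fixed points. We prove the special cases of these results that we need. In
particular we never identify the action of $H$ on $J$, so the linearization
theorems of \cite{BGHS} and \cite{Clausen} are not required. What is new is
the module sequence (Theorem~\ref{thm:modules}) and its use to prove the
theorem.

The paper has two parts, each beginning with an outline. Part~1 describes $Q$
in terms of $\Gamma$ and sets up the modules. Part~2 carries out the three
steps.

\emph{Nothing is implicitly $K(2)$-localized; we write $L$ for $L_{K(2)}$. We
work in the $\infty$-category of $\bS$-modules \cite{Lurie}, and undecorated
$\otimes$ and $F(-,-)$ are taken over $\bS$. After localization these agree
with the usual smash product and function spectrum. All constructions are
derived. A spectrum is $n$-connective if its homotopy vanishes below degree
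$n$.}

\section*{Part 1: The spectrum $Q(2)$ and the group $\Gamma$}
\setcounter{section}{1}
\setcounter{subsection}{0}

Section~\ref{sec:recall} recalls the definition of $Q$ and lists the results
we quote. In Section~\ref{sec:fixed} we write $Q$ as $A^{h\Gamma}$, where $A$
is the Galois extension of $S$ with group $H$. Section~\ref{sec:U} contains
the one calculation in the paper, which concerns a torsion-free subgroup of
$H$. Section~\ref{sec:R} introduces the completed group ring and its modules.

\subsection{Recollections}\label{sec:recall}

Let $E$ be Morava $E$-theory for the formal group of the curve $y^2=x^3-x$ over
$\FF_9$. The endomorphism ring of this formal group is
$$ \calO = \ZZ_3\bra{t,\phi}/(t^2=-1,\ \phi^2=-3,\ \phi t=-t\phi), $$
a maximal order in a division algebra, and $\calO/\phi = \FF_3[t] = \FF_9$.
Let $a \mapsto \bar a$ be the automorphism which fixes $\phi$ and negates $t$,
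so that $\phi a = \bar a \phi$. Then $\GG = \calO^\times \rtimes \bra{\sigma}$,
where $\sigma$ has order $2$ and acts by $a \mapsto \bar a$. Put
$$ s = (\phi-1)/2, \qquad w = 1+t, $$
$$ C_3 = \bra{s}, \qquad D_8 = \bra{t,\sigma}, \qquad
G_{24} = \bra{s,t,\sigma}. $$
The subscripts are the orders of these groups. We have $w^2=2t$, and $w$
normalizes $D_8$ because it commutes with $t$ and $w^{-1}\sigma w = -t\sigma$.

Define a semi-simplicial $\GG$-set $B_\bullet$ by
$$ B_0 = \GG/G_{24}, \qquad B_1 = \GG/G_{24} \sqcup \GG/D_8, \qquad
B_2 = \GG/D_8. $$
The edge $gG_{24}$ runs from the vertex $gG_{24}$ to $2gG_{24}$. The edge
$gD_8$ runs from $gG_{24}$ to $gwG_{24}$. The faces $d_0$, $d_1$, $d_2$ of the
triangle $gD_8$ are the edges $gwD_8$, $gG_{24}$, $gD_8$. Applying the functor
$\GG/G \mapsto E^{hG}$ gives a semi-cosimplicial $E_\infty$ ring spectrum with
terms
$$ E^{hG_{24}}, \qquad E^{hG_{24}} \times E^{hD_8}, \qquad E^{hD_8}. $$
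Its totalization is $Q$. This is the definition in
\cite[\S1.2.2, \S1.7]{Beh06}, where $E^{hG_{24}}$ and $E^{hD_8}$ are the
localizations of $TMF$ and $TMF_0(2)$.

Let $V = V(1)$ and $K = E \wedge V$, so that $K_* = \FF_9[u^{\pm1}]$. A map is
a $K(2)$-equivalence if and only if it is a $K_*$-isomorphism. The spectrum
$K \wedge Y$ is $K(2)$-local for every $Y$. We quote four general results.

\begin{itemize}
\item[(A)] \emph{Galois theory} (\cite{DH}, \cite[Thm.~5.4.4]{Rognes}; see
\cite[\S3]{BB} for the choice of formal group). There is a filtered system of
$K(2)$-local $E_\infty$ rings $E^{hO}$, indexed by the open normal subgroups
$O \le \GG$, with compatible actions of $\GG/O$. It has $E^{h\GG} = S$, and $E$
is equivariantly the localization of its colimit. The map
$$ L(E^{hO} \wedge E^{hO}) \to \textstyle\prod_{\GG/O} E^{hO}, \qquad
x \wedge y \mapsto (x \cdot g(y))_g $$
is an equivalence.

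\item[(B)] \emph{Tate vanishing} \cite{GS}, \cite{HSa}. If a finite group $G$
acts on a $K(2)$-local spectrum $Y$, the norm $Y_{hG} \to Y^{hG}$ is a
$K(2)$-equivalence. We use this together with the fact that $LV$ is a compact
generator of the $K(2)$-local category \cite{HSt}.

\item[(C)] \emph{Poincar\'e duality} (\cite{Lazard}, \cite{Serre}; see
\cite{SW}). Let $O$ be a compact $3$-adic analytic group of dimension $d$. Then
$\ZZ_3[[O]]$ is Noetherian. If $O$ is a torsion-free pro-$3$ group, this ring
is local, $\ZZ_3$ has a finite resolution by finitely generated free modules,
and $\Ext^i_{\ZZ_3[[O]]}(\ZZ_3,\ZZ_3[[O]])$ is $\ZZ_3$ for $i=d$ and zero
otherwise.

\item[(D)] \emph{Sections} \cite[\S5.6]{RZ}. If a profinite group acts freely
and continuously on a profinite space, the quotient map has a continuous
section.
\end{itemize}

\subsection{$Q$ as a homotopy fixed point spectrum}\label{sec:fixed}

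The central subgroup $1+3\ZZ_3$ of $\GG$ is topologically generated by $-2$.
The quotient $H = \GG/(1+3\ZZ_3)$ is a compact $3$-adic analytic group of
dimension $3$. For $O \le H$ open and normal, let $A_O$ be the term of the
system in (A) indexed by the preimage of $O$. Put
$$ A = L\bigl(\varinjlim\nolimits_O A_O\bigr). $$
Base change in (A) and passage to the colimit give
\begin{equation}\label{eq:KA}
K_*E = \Map^c(\GG,K_*), \qquad K_*A = \Map^c(H,K_*),
\end{equation}
with the groups acting by translation.

Consider the subgroups
$$ \Gamma_0 = D_8 \times \bra{-2}, \qquad
\Gamma_1 = G_{24} \times \bra{-2}, \qquad
\Gamma_2 = D_8 \rtimes \bra{w} $$
of $\GG$. Since $w^2=2t$, the group $\Gamma_0$ has index $2$ in $\Gamma_2$. Form
the abstract amalgam $\td\Gamma = \Gamma_1 *_{\Gamma_0} \Gamma_2$. The element
$-2$ is central in it, and we define
$$ \Gamma = \td\Gamma/\bra{-2} = G_{24} *_{D_8} G_{16}, \qquad
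\text{where } G_{16} = \Gamma_2/\bra{-2}. $$
There are evident homomorphisms $\td\Gamma \to \GG$ and $\Gamma \to H$. We will
not need to know that they are injective.

\begin{lem}\label{lem:Q}
There is an equivalence of ring spectra $Q \simeq A^{h\Gamma}$. The groups
$\pi_n(V \wedge A)$ are finite.
\end{lem}

\begin{proof}
Define $\td B_\bullet$ as we defined $B_\bullet$, with $\td\Gamma$ in place of
$\GG$. Then $Q = F(|\td B|_+,E)^{h\td\Gamma}$. The vertices and the edges of
the first kind form disjoint lines, one for each coset $g\Gamma_1$. For each
coset $g\Gamma_2$, the triangles $gw^nD_8$, $n \in \ZZ$, form an infinite strip
whose two sides are the lines $g\Gamma_1$ and $gw\Gamma_1$. These strips
account for all the remaining simplices. Collapsing lines to points and strips
to intervals is a homotopy equivalence from $|\td B|$ to the Bass--Serre tree
of $\td\Gamma$. So $|\td B|$ is contractible, and
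$$ Q \simeq E^{h\td\Gamma} \simeq (E^{h\bra{-2}})^{h\Gamma}. $$

The equivariant ring map $A \to E$ induces a $\Gamma$-equivariant ring map
$A \to E^{h\bra{-2}}$. Its target is the fiber of $[-2]-1 : E \to E$. On
$\Map^c(\GG,K_*)$ the operator $[-2]-1$ has kernel $\Map^c(H,K_*)$. It is
surjective by (D), because the difference operator on locally constant
functions $\ZZ_3 \to \FF_9$ is surjective. By \eqref{eq:KA}, the map
$A \to E^{h\bra{-2}}$ is an equivalence. Finally, $V \wedge A$ is now the fiber
of a self-map of $K$, so its homotopy groups are finite.
\end{proof}

\subsection{A torsion-free subgroup}\label{sec:U}

Let $P_i \le H$ be the image of $1+\phi^i\calO$, and put $P = P_1$. This is a
normal pro-$3$ subgroup, with quotient $\FF_9^\times \rtimes \bra{\sigma}$ of
order $16$. There is a surjective homomorphism
$$ \lambda : P \to \FF_9, \qquad \lambda(1+a\phi) = a \bmod \phi, $$
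with kernel $P_2$. Define
$$ U = \lambda^{-1}\bigl(\FF_3 \cdot (1+t)\bigr). $$
It has index $48$ in $H$. Let $\Gamma_U$ be its preimage in $\Gamma$.

\begin{prop}\label{prop:U}
The image of $\Gamma$ is dense in $H$. The group $U$ is torsion-free, the group
$\Gamma_U$ is free of rank $2$, and
$$ H_i(\Gamma_U;\FF_3) \to H_i^c(U;\FF_3) $$
is an isomorphism for $i = 0,1$.
\end{prop}

\begin{proof}
The map $1+a\phi^i \mapsto a$ identifies $P_i/P_{i+1}$ with $\FF_9$ for odd $i$
and with $\FF_9/\FF_3$ for even $i$. The commutator of $1+a\phi$ and
$1+b\phi^i$ has class $a\bar b - \bar a b$ in $P_{i+1}/P_{i+2}$ for odd $i$,
and class $a(\bar b-b)$ for even $i$. In both cases these classes span. Hence
$P_2$ is the closure of $[P,P]$, and a subgroup of $P$ is dense as soon as it
surjects onto $\FF_9$. Now $\lambda(s) = -1$ and $\lambda(wsw^{-1}) = -t$.
Also $w$ generates $\FF_9^\times$, so $G_{16} \to H/P$ is an isomorphism. This
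proves density.

The reduced norm restricts to an automorphism of $1+3\ZZ_3$, so
$1+\phi\calO \to P$ is split. An element of order $3$ in $P$ therefore lifts to
an element $x = 1+a\phi$ of order $3$. Then $x^2+x+1=0$, that is,
$(a\phi)^2 = -3x$. Reducing modulo $\phi^3$ gives $a\bar a = 1$ in $\FF_9$. On
the line $\FF_3 \cdot (1+t)$ the norm takes only the values $0$ and $2$. So $U$
is torsion-free.

The groups $G_{24}$ and $G_{16}$ embed in $H$, so $\Gamma_U$ acts freely on the
Bass--Serre tree of $\Gamma$. By density, $\Gamma_U$ has index $48$. The
quotient graph has $48/24 + 48/16 = 5$ vertices and $48/8 = 6$ edges, so
$\Gamma_U$ is free of rank $2$. Its image is dense in $U$, so
$\FF_3^2 = H_1(\Gamma_U;\FF_3)$ surjects onto $H_1^c(U;\FF_3)$. If this map had
a kernel then $U$ would be procyclic, whereas $U$ has dimension $3$.
\end{proof}

\subsection{Modules over the completed group ring}\label{sec:R}

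For a profinite set $T = \varprojlim T_i$, put
$\bS[[T]] = \varprojlim \bS[T_i]$. Its homotopy is
$\pi_*\bS \otimes_{\ZZ_3} \ZZ_3[[T]]$, so it is a flat $\bS$-module. Thus
$$ \pi_*(\bS[[T]] \otimes Y) = \ZZ_3[[T]] \otimes_{\ZZ_3} \pi_*Y $$
for every $Y$, and a map between finite sums of such modules is an equivalence
if it is an isomorphism on $\pi_0$.

Let $R = \bS[[H]]$ and $\Lambda = \pi_0R = \ZZ_3[[H]]$. Define $R_O$ and
$\Lambda_O$ in the same way for open subgroups $O$. These $R_O$ are connective
associative ring spectra, and $R$ receives a ring map from the group ring of
$H$ made discrete. We abbreviate $\otimes_{\bS[\Gamma]}$ to $\otimes_\Gamma$.
The ring $R$ acts on each $A_O$ through $\bS[H/O]$, and hence on $A$. The unit
$S \to A$ is $R$-linear for the trivial action on $S$.

For a left $R$-module $Y$, let $Y^*$ be the right module $\Hom_R(Y,R)$. Let
$\bS$ also denote the trivial module, and define
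$$ X = R \otimes_\Gamma \bS, \qquad J = \bS^*. $$
There is an augmentation $\epsilon : X \to \bS$, and
$\Hom_R(X,M) = M^{h\Gamma}$ for every left module $M$.

\begin{lem}\label{lem:R}
\begin{enumerate}
\item For every open $O \le U$, the $R_O$-module $\bS$ is perfect.
\item The natural maps $R_U \otimes_{\Gamma_U} \bS \to X$ and
$J \otimes_{\Gamma_U} R_U \to J \otimes_\Gamma R$ are equivalences. In
particular $X$ is perfect over $R_U$.
\item There are compatible natural equivalences
$$ Y^* \simeq \Hom_{R_U}(Y,R_U), \qquad
\Hom_R(Y,LR) \simeq \Hom_{R_U}(Y,LR_U), $$
the first being one of right $R_U$-modules.
\item The underlying $\bS$-module of $J$ is $\Sigma^{-3}\bS$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\Lambda_O = \ZZ_3 \otimes R_O$, so
$\Lambda_O \otimes_{R_O} \bS = \ZZ_3$. By the Hurewicz theorem, the finite free
resolution in (C) is realized, one stage at a time, by a finite cell structure
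on $\bS$.

(2) By density, representatives for the cosets of $\Gamma_U$ in $\Gamma$ are
also representatives for the cosets of $U$ in $H$. So
$R_U \otimes_{\Gamma_U} \bS[\Gamma] \to R$ and
$\bS[\Gamma] \otimes_{\Gamma_U} R_U \to R$ are equivalences of bimodules. The
module $X$ is perfect because $B\Gamma_U$ is a finite graph.

(3) The splitting $H = U \sqcup (H - U)$ gives a map $R \to R_U$ of
$R_U$-bimodules. Its adjoint $R \to \Hom_{R_U}(R,R_U)$ carries a basis of coset
representatives to a dual basis, so it is an equivalence. The functor
$\Hom_{R_U}(R,-)$ is a finite product, so also $LR \simeq \Hom_{R_U}(R,LR_U)$.
Now use adjunction.

(4) By (1) and (3), $J$ is a perfect $R_U$-module, and so is bounded below. Its
homology $J \otimes \ZZ_3$ is $\Ext^*_{\Lambda_U}(\ZZ_3,\Lambda_U)$, which by
(C) is a single $\ZZ_3$ in homological degree $-3$. Apply the Hurewicz theorem.
\end{proof}

\section*{Part 2: The cofiber sequence}
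\setcounter{section}{2}
\setcounter{subsection}{0}
\setcounter{thm}{0}

In this part we prove the theorem of the introduction.

\begin{thm}\label{thm:main}
The sequence
$$ DQ \xrightarrow{D\eta} S \xrightarrow{\eta} Q $$
is a cofiber sequence of $K(2)$-local spectra.
\end{thm}

We deduce it from the following statement, which involves no chromatic homotopy
theory. Let $\alpha : J \otimes_\Gamma R \to J$ be the action map.

\begin{thm}\label{thm:modules}
The sequence
$$ J \otimes_\Gamma R \xrightarrow{\alpha} J \xrightarrow{\epsilon^*} X^* $$
is a cofiber sequence of right $R$-modules.
\end{thm}

Section~\ref{sec:null} shows that $\epsilon^*\alpha$ is null, and
Section~\ref{sec:exact} completes the proof of Theorem~\ref{thm:modules}.
Sections~\ref{sec:assembly} and~\ref{sec:DA} compare duality for $R$-modules
with $K(2)$-local duality. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}.

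\subsection{The composite is null}\label{sec:null}

Put $W = F(J,R)$. The discrete group $H \times H$ acts on $W$. The first factor
acts by left multiplication on $R$, and the second acts through the right
module structures of $J$ and $R$. Since $X^* = R^{h\Gamma}$, adjunction gives
$$ \Hom_{R^{op}}(J \otimes_\Gamma R, X^*) \simeq W^{h(\Gamma \times \Gamma)}. $$
The evaluation map $J = \Hom_R(\bS,R) \to R^{hH}$ is right $R$-linear, so it
defines a class
$$ e \in \pi_0W^{h(H \times H)}. $$
The composite $\epsilon^*\alpha$ is the restriction of $e$ to
$\Gamma \times \Gamma$. The next two lemmas show that it is null.

\begin{lem}\label{lem:inj}
The restriction map
$\pi_0W^{h(\Gamma\times\Gamma)} \to \pi_0W^{h(C_3 \times C_3)}$ is injective.
\end{lem}

\begin{proof}
Let $Y$ be an $\bS$-module with an action of $\Gamma = G_{24} *_{D_8} G_{16}$.
The fiber of $Y^{h\Gamma} \to Y^{hG_{24}}$ is the fiber of
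$Y^{hG_{16}} \to Y^{hD_8}$. Since $G_{16}$ and $D_8$ are $2$-groups, we obtain:
\begin{itemize}
\item[$(*)$] if $Y$ is $n$-connective, the fiber of
$Y^{h\Gamma} \to Y^{hG_{24}}$ is $(n-1)$-connective.
\end{itemize}

By Lemma~\ref{lem:R}(4), $W$ is $3$-connective, and $\pi_nW$ is the tensor
product of $\Lambda$ with the dual of $\pi_{-3}J$ and with $\pi_{n-3}\bS$. The
group $G_{24}$ acts freely on $H$ on either side. So $\pi_nW$ is an induced
module for each of $G_{24} \times 1$ and $1 \times G_{24}$, and has no higher
cohomology. Hence $W^{h(G_{24} \times 1)}$ and $W^{h(1 \times G_{24})}$ are
$3$-connective. By $(*)$, $W^{h(\Gamma \times 1)}$ is $2$-connective.

Now apply $(*)$ to $W^{h(\Gamma\times 1)}$ and to $W^{h(1 \times G_{24})}$. The
two maps
$$ W^{h(\Gamma \times \Gamma)} \to W^{h(\Gamma \times G_{24})} \to
W^{h(G_{24} \times G_{24})} $$
have $1$-connective fibers, so they are injective on $\pi_0$. The further
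restriction to $C_3 \times C_3$ is injective because the index is prime to $3$.
\end{proof}

\begin{lem}\label{lem:zero}
The class $e$ restricts to zero in $\pi_0W^{h(C_3 \times C_3)}$.
\end{lem}

\begin{proof}
Let $z \in H$ be the image of $1+3\phi$. It commutes with $s$ and is a
nontrivial element of $U$, so it topologically generates a subgroup
$Z \cong \ZZ_3$. The element $(z,1)$ centralizes $C_3 \times C_3$, so it acts
on $\pi_0W^{h(C_3\times C_3)}$, and it fixes the restriction of $e$. It
suffices to show that left multiplication by $z-1$ on $R$ has a
$C_3 \times C_3$-equivariant retraction, for then there are no nonzero fixed
classes.

The group $Z$ acts freely on $C_3 \backslash H / C_3$. Indeed, if $y \in Z$ and
$yh \in C_3hC_3$, then $cy \in hC_3h^{-1}$ for some $c \in C_3$. Thus
$y^3 = (cy)^3 = 1$, and $y=1$. By (D) the quotient map for this action has a
continuous section. Let $T \subset H$ be the preimage of the image of that
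section. Then $T$ is closed, it is stable under $C_3 \times C_3$, and
multiplication $Z \times T \to H$ is a homeomorphism. So $\Lambda$ is the module
of power series in $z-1$ with coefficients in $\ZZ_3[[T]]$. The
$C_3 \times C_3$-equivariant map
$$ (\mathrm{incl},\, z-1) : \bS[[T]] \oplus R \to R $$
is therefore an isomorphism on $\pi_0$, and hence an equivalence. This gives
the retraction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:modules}}\label{sec:exact}

Choose any nullhomotopy of $\epsilon^*\alpha$, and let $Y$ be the cofiber of
the resulting map $\mathrm{cofib}(\alpha) \to X^*$. We must show that $Y=0$. By
Lemma~\ref{lem:R}, the sequence restricts over $R_U$ to the sequence of perfect
modules
$$ J \otimes_{\Gamma_U} R_U \to \Hom_{R_U}(\bS,R_U) \to
\Hom_{R_U}(R_U \otimes_{\Gamma_U} \bS, R_U). $$
So $Y$ is perfect over $R_U$. If it is nonzero, its lowest homotopy group is
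finitely generated over the local ring $\Lambda_U$. By Nakayama's lemma it
suffices to show that $Y \otimes_{R_U} \FF_3 = 0$.

Apply $- \otimes_{R_U} \FF_3$ to the sequence and take $\pi_{i-3}$. The module
$J \otimes \FF_3$ is a single $\FF_3$ in degree $-3$, on which the pro-$3$
group $U$ must act trivially. So the first map becomes the natural map on group
homology. By perfectness, the second becomes restriction on group cohomology.
We obtain
$$ H_i(\Gamma_U;\FF_3) \to H_i^c(U;\FF_3) \cong H^{3-i}_c(U;\FF_3) \to
H^{3-i}(\Gamma_U;\FF_3). $$
Now use Proposition~\ref{prop:U}. For $i \le 1$ the left map is an isomorphism,
and the right group is zero because $\Gamma_U$ is free. For $i \ge 2$ the left
group is zero and the right map is an isomorphism. The sequence is thus short
exact for every $i$, and $Y \otimes_{R_U} \FF_3 = 0$. \qed

\subsection{$K(2)$-local finiteness}\label{sec:assembly}

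The modules $\bS$ and $X$ are not perfect over $R$, since $H$ has $3$-torsion.
By Tate vanishing they behave $K(2)$-locally as if they were.

\begin{lem}\label{lem:assembly}
Let $Y$ be $\bS$ or $X$, and let $M$ be a $K(2)$-local left $R$-module. The
evaluation maps
$$ Y^* \otimes_R M \to \Hom_R(Y,M), \qquad
DM \otimes_R Y \to D\Hom_R(Y,M) $$
are $K(2)$-equivalences.
\end{lem}

\begin{proof}
For a ring spectrum $B$, let $\mathcal{T}_B$ be the thick subcategory of
$B$-modules generated by $B$ and the $K(2)$-acyclic modules. We first show that
$V \wedge Y$ lies in $\mathcal{T}_R$.

Let $G$ be a finite group. By (B), the functor $F(V,-)^{hG}$ preserves colimits
of $K(2)$-local spectra with $G$-action. So $LV$ with the trivial action is
compact, and hence lies in the thick subcategory generated by the compact
generator $LV[G]$ \cite{Neeman}. It follows that $V \wedge \bS$ lies in
$\mathcal{T}_{\bS[G]}$.

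For $G = G_{24}$, $D_8$, $G_{16}$, extend scalars along $\bS[G] \to R$. The
module $X$ is a pushout of the three modules $R \otimes_G \bS$, so
$V \wedge X \in \mathcal{T}_R$. Next take $G = H/O$, where $O \le U$ is open
and normal in $H$, and restrict scalars along $R \to \bS[H/O]$. The $R$-module
$\bS[H/O] = R \otimes_{R_O} \bS$ is perfect by Lemma~\ref{lem:R}(1), so
$V \wedge \bS \in \mathcal{T}_R$.

Now consider the natural transformations of exact functors
$$ \Hom_R(Y',LR) \otimes_R M \to \Hom_R(Y',M), \qquad
DM \otimes_R Y' \to D\Hom_R(Y',M). $$
They are $K(2)$-equivalences when $Y'=R$ and when $Y'$ is acyclic, and
therefore when $Y' = V \wedge Y$. Since $V$ is finite and $K(2)_*V \ne 0$, they
are $K(2)$-equivalences when $Y' = Y$. Finally, $Y^* \to \Hom_R(Y,LR)$ is a
$K(2)$-equivalence by Lemma~\ref{lem:R}(3), because $Y$ is perfect over $R_U$.
\end{proof}

\begin{lem}\label{lem:descent}
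The unit of $A$ induces an equivalence $S \to \Hom_R(\bS,A)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:assembly} with $M=A$ and with $M = K \wedge A$. This gives
$$ K \wedge \Hom_R(\bS,A) \simeq J \otimes_R (K \wedge A) \simeq
\Hom_R(\bS, K \wedge A). $$
The Postnikov spectral sequence for the last term has $E_2$-term
$$ \Ext^*_\Lambda(\ZZ_3,K_*A) = H^*_c(H;\Map^c(H,K_*)), $$
by \eqref{eq:KA} and the fact that $\Lambda$ is Noetherian. It consists of the
constant functions $K_*$ on the zero line. So the map is a $K_*$-isomorphism
between $K(2)$-local spectra.
\end{proof}

\subsection{Identification of $DA$}\label{sec:DA}

The last two lemmas give a $K(2)$-equivalence
$$ \tau : J \otimes_R A \to \Hom_R(\bS,A) \simeq S. $$
Using the product on $A$, form the pairing
\begin{equation}\label{eq:pairing}
J \otimes A \otimes A \to J \otimes A \to J \otimes_R A \xrightarrow{\tau} S,
\end{equation}
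and let $\theta : J \otimes A \to DA$ be its adjoint.

\begin{prop}\label{prop:DA}
The map $\theta$ is a $K(2)$-equivalence.
\end{prop}

We need a form of the familiar description of the endomorphisms of a pro-Galois
extension (compare \cite{BD} and \cite[\S2.3]{Beh06}). Let $R$ act on $F(A,A)$
through the target, and let
$$ \mu : R \otimes A \to F(A,A) $$
be the $R$-linear extension of the adjoint of the product.

\begin{lem}\label{lem:End}
The map $\mu$ is a $K(2)$-equivalence.
\end{lem}

\begin{proof}
By (A) and base change, $L(A \wedge A_O) \simeq \prod_{H/O} A$. Taking
$A$-linear duals gives $F(A_O,A) \simeq A[H/O]$, where $a[h]$ corresponds to
$x \mapsto a \cdot h(x)$. Put $M = \pi_n(V \wedge A)$, which is finite by
Lemma~\ref{lem:Q}. Since $F(A,A) = \varprojlim F(A_O,A)$, the map
$\pi_n(V \wedge \mu)$ is a $\Lambda$-linear map
$$ \Lambda \otimes_{\ZZ_3} M \to \varprojlim\nolimits_O M[H/O]. $$
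It sends $1 \otimes m$ to $m[1]$, and $g \in H$ acts on the target by
$m[h] \mapsto g(m)[gh]$.

Every action of $\Lambda$ on a finite group is continuous. Indeed, the
annihilator has finite index and is finitely generated, so it is closed and
open. It follows that our map is the inverse limit, over those $O$ which act
trivially on $M$, of the bijections
$$ \ZZ_3[H/O] \otimes_{\ZZ_3} M \to M[H/O], \qquad
h \otimes m \mapsto h(m)[h]. $$
So $V \wedge \mu$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:DA}]
By its definition, $\theta$ is the composite
\begin{multline*}
J \otimes A = J \otimes_R (R \otimes A) \xrightarrow{1 \otimes \mu}
J \otimes_R F(A,A) \\
\to \Hom_R(\bS,F(A,A)) = F(A,\Hom_R(\bS,A)) \simeq DA.
\end{multline*}
The two arrows are $K(2)$-equivalences by Lemmas~\ref{lem:End}
and~\ref{lem:assembly}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

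Apply $- \otimes_R A$ to the cofiber sequence of Theorem~\ref{thm:modules}. The
result is the top row of the following diagram, in which $Q$ is identified with
$A^{h\Gamma} = \Hom_R(X,A)$ by Lemma~\ref{lem:Q}.
$$
\xymatrix@C+1em{
(J \otimes A)_{h\Gamma} \ar[r] \ar[d] &
J \otimes_R A \ar[r] \ar[d]^{\tau} &
X^* \otimes_R A \ar[d] \\
DQ \ar[r]_{D\eta} & S \ar[r]_{\eta} & Q
}
$$
The right vertical map is evaluation. It is a $K(2)$-equivalence by
Lemma~\ref{lem:assembly}, and the right square commutes because evaluation is
natural in $\epsilon : X \to \bS$.

Since $\Gamma$ acts on $A$ by ring maps, the pairing \eqref{eq:pairing} is
equivariant for the diagonal action on its source and the trivial action on
$S$. Hence $\theta$ is $\Gamma$-equivariant. We define the left vertical map to
be the composite
$$ (J \otimes A)_{h\Gamma} \xrightarrow{\theta_{h\Gamma}}
(DA)_{h\Gamma} = DA \otimes_R X \to D\Hom_R(X,A) = DQ. $$
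It is a $K(2)$-equivalence by Proposition~\ref{prop:DA} and
Lemma~\ref{lem:assembly}.

The map $\eta$ is induced by the equivariant unit $S \to A$. So the composite
of $(DA)_{h\Gamma} \to DQ$ with $D\eta$ is induced by the equivariant map
$DA \to S$ dual to that unit. Composing $\theta$ with this last map amounts to
inserting the unit in the third variable of \eqref{eq:pairing}. The result is
$J \otimes A \to J \otimes_R A \to S$, as an equivariant map. Therefore the
left square commutes.

All three vertical maps are $K(2)$-equivalences and the bottom row is
$K(2)$-local. The bottom row is thus the localization of a cofiber sequence,
and so is a cofiber sequence. \qed

\begin{rem}
The exactness argument of Section~\ref{sec:exact} depends on $\Gamma_U$ and $U$
having the same number of generators, which came from the count in
Proposition~\ref{prop:U}. We make no claim about the conjecture for other
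values of $p$ and $N$.
\end{rem}

\end{document}
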